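# Zeroth law for arbitrary finite systems in non-extensive and Rényi statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zeroth law of thermodynamics is derived in the canonical ensembles of the Rényi, Tsallis and Wang statistics for arbitrary classical or quantum Hamiltonians, with explicit errors at finite size. In Rényi statistics with $z=1/(q-1)>0$, a thermometer of heat capacity $C_B$ attached to any system is within total variation distance $(1+C_B)/2z$ of its Gibbs state at the ensemble temperature. The bound is independent of the system, holds at phase transitions, and is asymptotically optimal in $z$ and $C_B$. A sharp bound on the difference of the Rényi and Gibbs free energies gives the principle of additivity. For negative extensive $z$ the zeroth law holds if $|z|$ per particle exceeds the maximal specific heat, and it fails wherever the specific heat exceeds $|z|$ per particle. In the Tsallis and Wang statistics the thermometer reads a rescaled temperature, and an exact sum rule limits the set of exceptional temperatures.

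## I. Introduction

Ensembles built on the Tsallis entropy [1], on Wang's incomplete version of it [2], and on the Rényi entropy [3] replace the Gibbs exponential by a power law. Each contains a Lagrange parameter $T$ which is called the temperature. A power law does not factorize, even over parts that do not interact, so the state of one part may depend on the nature of all the others. The zeroth law requires this dependence to disappear.

Botet et al. [4] and Parvan [5] obtained a consistent thermodynamical limit of Tsallis statistics by letting $z=1/(q-1)$ grow with the particle number, $z=\tilde zN$. Parvan and Biró [6] carried this over to the Wang and Rényi statistics. They concluded that both obey the zeroth law and the principle of additivity, and that Rényi statistics reduces to Gibbs statistics. In the canonical ensemble they verified these claims for the ideal gas only. Their later papers [7,8] add finite-size corrections and the case of fixed $z$, again for the ideal gas.

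The Rényi ensemble has since been used as a variational substitute for thermal states. Giudice et al. [9] argued its local equivalence with the Gibbs ensemble for a Gaussian density of states, and expected the same for all local Hamiltonians. Jreissaty and Carrasquilla [10] simulated the Ising model and reported a critical temperature that depends on $q$. General finite-size results on the equivalence of ensembles concern the microcanonical state, and assume independent constituents [11] or decaying correlations [12].

Here no assumption of this kind is made. Our main result is that, in the Rényi ensemble with $z>0$, the state $\varrho_B$ of a subsystem $B$ satisfies

$$
d(\varrho_B,\gamma^B_T)\le\frac{1+C_B(T)}{2z},\tag{1}
$$

whatever the rest of the system is. In this formula $d$ is the total variation distance, and $\gamma^B_T$ and $C_B$ are the Gibbs state and Gibbs heat capacity of $B$ alone. Long-range forces, critical points and phase coexistence are all allowed. We also show that no such universal statement holds for negative $z$, or in the Tsallis and Wang statistics, and we give the bounds that replace it.

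Several tools are borrowed. These are the reading of a power law as the effect of a finite heat bath [13], its representation as a mixture of Gibbs states [14], the physical temperature [15], and the use of Hölder's inequality to maximize the Rényi entropy [16].

The second section treats the Wang and Tsallis statistics. The third treats Rényi statistics, first for positive and then for negative $z$. The last section collects the conclusions.

## II. Incomplete nonextensive statistics

We set $k=1$ and write $\varrho$ for the normalized distribution. The Wang and Tsallis entropies are then

$$
S=\zeta\Big(1-\int\varrho^{1+1/z}d\Gamma\Big).\tag{2}
$$

In Wang's formalism $z=q/(1-q)$ and $\zeta=z+1$. In the original Tsallis formalism $z=1/(q-1)$ and $\zeta=z$.

Throughout the paper a system is a Hamiltonian $H$ with finite ground energy $E_0$ and with $Z(b)=\int e^{-bH}d\Gamma<\infty$ for all $b>0$. For quantum systems $d\Gamma$ counts energy eigenstates. The Gibbs state, energy and heat capacity at temperature $t$ are

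$$
\gamma_t=\frac{e^{-H/t}}{Z(1/t)},\qquad U_G(t)=\langle H\rangle_{\gamma_t},\qquad C(t)=\frac{dU_G}{dt}=\frac{{\rm Var}_{\gamma_t}H}{t^2}.\tag{3}
$$

As in [6], a composite system has $H=H_A+H_B$ and $d\Gamma=d\Gamma_Ad\Gamma_B$. We call $B$ the thermometer and write $\varrho_B$ for its marginal. The distance is $d(\varrho,\gamma)=\frac12\int|\varrho-\gamma|\,d\Gamma$, which for quantum states is half the trace norm.

Two elementary facts are used in both sections. First, if $\varrho\le M\gamma$, then

$$
d(\varrho,\gamma)\le1-\frac1M,\qquad |\langle O\rangle_\varrho-\langle O\rangle_\gamma|^2\le(M-1)\,{\rm Var}_\gamma O.\tag{4}
$$

These follow from $\varrho-\gamma\le(1-1/M)\varrho$, and from the Cauchy–Schwarz inequality with $\langle(\varrho/\gamma-1)^2\rangle_\gamma\le M-1$.

Second, for $s,z>0$ define

$$
h_s(u)=(u/s)_+^s\,e^{s-u},\qquad K=e\,(1+1/z)^{-z},\qquad n=z+1.\tag{5}
$$

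Then $0\le h_s\le h_s(s)=1$. The usual bounds on $\ln(1+1/z)$ give $1<K\le\min\{e^{1/2z},\,1+1/z\}$. Differentiation gives

$$
h_n'=Kh_z-h_n=-\frac Kn(u-n)\,h_z .\tag{6}
$$

Since $K/n\le1/z$, integration from $u=n$ yields

$$
h_n(u)\ge1-\frac{(u-n)^2}{2z}\qquad\text{for all real }u.\tag{7}
$$

### A. Canonical ensemble $(T,V,z,N)$

Let $|z|>1$. After a shift of the normalization constant $\Lambda$, the canonical distribution of [5,6] reads

$$
\varrho=\Big(\frac{w_+}{\tau}\Big)^z,\qquad w=\frac{\Lambda-H}{z+1},\qquad\tau=\frac{\zeta T}{z}.\tag{8}
$$

For $z<-1$ we assume that this state exists with $\Lambda<E_0$ and finite mean energy. This is automatic when the number of states is finite.

With $\Omega_s=\int w_+^s\,d\Gamma$, the normalization is $\Omega_z=\tau^z$. Define

$$
\theta=\langle w\rangle=\frac{\Omega_{z+1}}{\Omega_z},\qquad R=\langle w\rangle\langle w^{-1}\rangle=\frac{\Omega_{z+1}\Omega_{z-1}}{\Omega_z^2}\ge1.\tag{9}
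$$

Let $S_R=-z\ln\int\varrho^{1+1/z}d\Gamma$ be the Rényi entropy of the same state. The integral equals $\theta/\tau$, so

$$
\theta=\tau e^{-S_R/z}=T\,\frac{\zeta-S}{z}.\tag{10}
$$

This is the physical temperature of [15] in the present formalism.

From $d\Omega_s/d\Lambda=s\,\Omega_{s-1}/(z+1)$ we obtain

$$
\frac{d\ln T}{d\Lambda}=\frac{R}{(z+1)\theta},\qquad\frac{d\theta}{d\Lambda}=1-\frac{zR}{z+1}.
$$

Hence $d\ln\theta/d\ln T=(z+1)/R-z$. Together with Eq. (10) this gives the exact relation

$$
\delta\equiv1-\frac1R=\frac1{z(z+1)}\frac{dS_R}{d\ln T}=\frac{T\,dS/dT}{(z+1)(\zeta-S)}.\tag{11}
$$

The fluctuation of $w$ is thus fixed by the heat capacity $T\,dS/dT$ of the ensemble. Related fluctuation formulas are found in [17].

### B. Zeroth law

Let the thermometer have bounded heat capacity, as spins, oscillators and ideal gases do. Put

$$
C_*=\sup_tC_B(t),\qquad L=C_*+\tfrac12\sqrt{C_*}.
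$$

We first estimate a mixture of its Gibbs states. Let $t>0$ be a random temperature, with average denoted by $\mathsf E$. Suppose that $\mathsf E(\theta/t)\le1+\epsilon_1$ and $\mathsf E(t/\theta)\le1+\epsilon_2$, where $\epsilon_1,\epsilon_2\ge0$.

Put $u=\theta/t$, and let $U_B$ be the Gibbs energy of $B$. Since $(\ln Z_B)''(b)\le C_*/b^2$, Taylor's formula gives

$$
\ln\frac{Z_B(u/\theta)}{Z_B(1/\theta)}\le-(u-1)\frac{U_B(\theta)}\theta+C_*(u-1-\ln u).\tag{12}
$$

Set $x=(H_B-U_B(\theta))/\theta$. Using $e^v\ge1+v$ and $-\ln u\le1/u-1$, we find

$$
1-\mathsf E\gamma^B_t/\gamma^B_\theta\le(\mathsf Eu-1)\,x+C_*(\epsilon_1+\epsilon_2).
$$

The distance is the average of the positive part of the left side over $\gamma^B_\theta$. The positive part of $\pm x$ has average at most $\sqrt{C_*}/2$. Also $|\mathsf Eu-1|\le\epsilon_1+\epsilon_2$, because $\mathsf Eu\ge1/\mathsf Eu^{-1}\ge1-\epsilon_2$. Therefore

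$$
d(\mathsf E\gamma^B_t,\gamma^B_\theta)\le L(\epsilon_1+\epsilon_2).\tag{13}
$$

Consider first $z=-a<-1$. Euler's integral for $(H-\Lambda)^{-a}$ represents the state exactly as a mixture [14]:

$$
\varrho=\int_0^\infty\pi(db)\,\gamma_{1/b},\qquad\pi(db)\propto b^{a-1}e^{b\Lambda}Z(b)\,db.\tag{14}
$$

At given $H$, the variable $b=1/t$ has a gamma distribution of shape $a$ and rate $(a-1)w$. Hence

$$
\mathsf Et=\theta,\qquad\mathsf E(\theta/t)=\frac{aR}{a-1}.\tag{15}
$$

Gibbs states factorize, so $\varrho_B=\mathsf E\gamma_t^B$. Eq. (13) applies with $\epsilon_1=R-1+R/(a-1)$ and $\epsilon_2=0$.

Consider next $z\ge2+C_*^2$. Fix a state of $A$ that carries positive weight, so that $\Lambda-H_A$ exceeds the ground energy of $B$. There is a unique $t>0$ with

$$
U_B(t)+zt=\Lambda-H_A .
$$

With $x=(H_B-U_B(t))/t$, the conditional state $\sigma$ of $B$ is proportional to $h_z(z-x)\gamma^B_t$. Eq. (7), with $z$ replaced by $z-1$, gives

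$$
\sigma\le\frac{\gamma_t^B}{1-\eta},\qquad\eta=\frac{C_*}{2(z-1)}\le\frac14 .
$$

By Eq. (4), $d(\sigma,\gamma^B_t)\le\eta$ and $\langle x\rangle_\sigma^2\le2\eta C_*\le1$. Since $w=t(z-x)/(z+1)$, it follows that

$$
\frac{z-1}{z+1}\,t\le\langle w\rangle_\sigma\le t,\qquad\frac1t\le\frac1{\langle w\rangle_\sigma}\le\langle w^{-1}\rangle_\sigma .
$$

Now average over the state of $A$. We obtain $d(\varrho_B,\mathsf E\gamma^B_t)\le\eta$, and Eq. (13) applies with $\epsilon_1=R-1$ and $\epsilon_2=2/(z-1)$.

In both cases the total error is at most $L[R-1+3R/(|z|-1)]$. Thus, for every system $A$, and for $z<-1$ or $z\ge2+C_*^2$,

$$
d(\varrho_B,\gamma^B_\theta)\le\frac{L}{1-\delta}\Big(\delta+\frac3{|z|-1}\Big).\tag{16}
$$

### C. Thermodynamical limit

Let $z=\tilde zN$. Wherever $dS_R/d\ln T=O(N)$, Eq. (11) gives $\delta=O(1/N)$, and the thermometer is in a Gibbs state up to $O(1/N)$. It reads $\theta$ rather than $T$. By Eq. (10), two different substances at equal $T$ give the same reading only if their ratios $S/z$ also agree.

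The condition on $\delta$ holds at most temperatures for any interaction. If the composite system has $\mathcal D$ states, then $0\le S_R\le\ln\mathcal D$. Integrating Eq. (11) gives the sum rule

$$
\int_0^\infty\delta\,\frac{dT}T=\frac{S_R(\infty)-S_R(0)}{z(z+1)}\le\frac{\ln\mathcal D}{z(z+1)}.\tag{17}
$$

For $N$ spins with extensive $z$, the set where $\delta>\epsilon$ therefore has measure $O(1/\epsilon N)$ in $\ln T$.

Exceptional temperatures do occur. Let $A$ have one state of energy $0$ and $2^N$ states of energy $N$. Let $B$ have the levels $E=0,1,2$. Take $z=N$ and $\Lambda=2N$, which corresponds to a sequence of temperatures tending to $2$. Then

$$
\varrho_B(E)\propto\Big(1-\frac E{2N}\Big)^N+\Big(1-\frac EN\Big)^N\longrightarrow e^{-E/2}+e^{-E}.\tag{18}
$$

The limit is not a Gibbs state at any temperature. Hence extensivity of $z$ alone does not imply the zeroth law in the Tsallis or Wang statistics.

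## III. Rényi thermostatics

Now $z=1/(q-1)$ and $\beta=1/T$. An equilibrium state is a global minimizer in

$$
F_R=\min_\varrho\,(U-TS_R),\qquad U=\langle H\rangle_\varrho<\infty,\qquad S_R=-z\ln\int\varrho^{1+1/z}d\Gamma .\tag{19}
$$

The stationary points have the form $\varrho\propto w_+^z$ with $\theta=T$ [6], and there may be many of them [10]. In the quantum case, deleting nonzero off-diagonal elements in the energy basis preserves $U$ and increases $S_R$. It therefore suffices to consider diagonal states.

We write $F_G=-T\ln Z(\beta)$ and $\Delta=\beta(F_R-F_G)$. Gibbs quantities are taken at the temperature $T$. In subsections A–D we assume $z>0$.

### A. Canonical ensemble $(T,V,z,N)$

Introduce

$$
I_s(y)=\int(y-\beta H)_+^s\,d\Gamma,\qquad Q_s(y)=\langle h_s(y-\beta H)\rangle_{\gamma}=\frac{e^{s-y}I_s(y)}{s^sZ}.\tag{20}
$$

The function $Q_n$ is continuous and vanishes at $\pm\infty$, so it attains its maximum.

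Take any state and put $y=\beta U+n$. Hölder's inequality with exponents $q$ and $n$ gives

$$
n\le\int\varrho\,(y-\beta H)_+\,d\Gamma\le\|\varrho\|_q\,I_n(y)^{1/n}.
$$

Since $S_R=-n\ln\|\varrho\|_q$, this means

$$
S_R-\beta U\le\ln Z+\ln Q_n(y).\tag{21}
$$

Equality requires $\varrho=\varrho_y\equiv(y-\beta H)_+^z/I_z(y)$.

Conversely, take any $y$ with $I_z(y)>0$. In the state $\varrho_y$ one has $v\equiv y-\beta U=I_n/I_z$, and

$$
S_R=\ln I_z-z\ln v=\ln I_n-n\ln v .
$$

The inequality $v-s\ln v\ge s-s\ln s$ then gives, for both $s=z$ and $s=n$,

$$
S_R-\beta U\ge\ln Z+\ln Q_s(y).\tag{22}
$$

Eqs. (21) and (22) show that the minimum in Eq. (19) is attained, and that

$$
e^{-\Delta}=\max_yQ_n(y),\qquad Q_z(y)\le e^{-\Delta}\quad\text{for all }y.\tag{23}
$$

They also show that the equilibrium states are exactly the states $\varrho_{y_*}$, with $y_*$ a global maximum of $Q_n$. At such a point Eq. (6) gives $KQ_z(y_*)=Q_n(y_*)$. Therefore

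$$
\varrho=Ke^{\Delta}\,h_z(y_*-\beta H)\,\gamma .\tag{24}
$$

Eq. (23) has a simple meaning. With $m_s=s^se^{-s}/\Gamma(s+1)$, the function $g_s=m_sh_s$ is the gamma density of shape $s+1$. Hence $m_nQ_n$ is the Gibbs probability density of the total energy, in units of $T$, of the system together with an ideal gas of heat capacity $z+2$. The Rényi ensemble selects the most probable value of this energy.

Three bounds follow:

$$
\Delta\ge0,\qquad1-e^{-\Delta}\le\frac C{2z},\qquad e^{2\Delta}\le\frac6\pi\,\frac{C+z+2}{z+1}.\tag{25}
$$

The first is $h_n\le1$. The second is Eq. (7) at $y=\beta U_G+n$. For the third, note that the density $m_nQ_n$ has variance $C+z+2$. Among densities with a given upper bound the uniform one has the least variance, so $m_ne^{-\Delta}\ge[12(C+z+2)]^{-1/2}$. Finally, $m_n\le(2\pi n)^{-1/2}$ by Stirling's inequality.

The constant $6/\pi$ cannot be lowered. For $d\Gamma=e^{\beta E}dE$ on $0\le E\le\ell$ one has $C=(\beta\ell)^2/12$ and $Q_n\le1/(m_n\beta\ell)$. Thus $e^{2\Delta}\ge12m_n^2C$, which approaches the third bound when $C\gg z\gg1$.

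The Rényi entropy is additive on product states and is nonincreasing in $q$. Using a product trial state for the first inequality, we obtain

$$
\Delta_{AB}(z)\le\Delta_A(z)+\Delta_B(z),\qquad\Delta(z')\le\Delta(z)\quad\text{for }z'\ge z.\tag{26}
$$

### B. Zeroth law

Apply Eq. (24) to $A+B$ and integrate over $A$. Then use the second relation of Eq. (23) for $A$ alone, followed by Eq. (26):

$$
\frac{\varrho_B}{\gamma^B}=Ke^{\Delta_{AB}}\,Q^A_z(y_*-\beta H_B)\le Ke^{\Delta_{AB}-\Delta_A}\le Ke^{\Delta_B}.\tag{27}
$$

The last expression does not involve $A$. Eqs. (4) and (25), with $K^{-1}\ge1-1/2z$, give

$$
d(\varrho_B,\gamma^B)\le(1-K^{-1})+(1-e^{-\Delta_B})\le\frac{1+C_B}{2z}.\tag{28}
$$

This proves Eq. (1) for all systems $A$ and $B$, all $T>0$, all $z>0$ and every equilibrium state.

Consequently, two arbitrary systems at the same $T$, with parameters $z$ and $z'$, put a thermometer in states that differ by at most $(1+C_B)(1/z+1/z')/2$. At different temperatures they put it close to two different Gibbs states. This is the zeroth law. It requires $z$ to be large, but not to be extensive.

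For classical particles even large $z$ is unnecessary. Suppose that $H_A$ is the sum of the kinetic energy of $N_p$ Cartesian momenta and a function of the other variables. In the Gibbs state this kinetic energy has a gamma distribution of shape $N_p/2$, and convolution with it turns $g_s$ into $g_{s+N_p/2}$. By Eqs. (23) and (24), the remaining variables are then exactly in a Rényi equilibrium state with the same $T$ and with parameter $z+N_p/2$. Hence

$$
d(\varrho_B,\gamma^B)\le\frac{1+C_B}{2z+N_p}.\tag{29}
$$

Take for $B$ the momentum of one of $N$ particles, so that $C_B=3/2$ and $N_p=3N-3$. For every interaction potential and every $q>1$, its distribution is within $5/(4z+6N-6)$ of the Maxwell distribution at temperature $T$. This extends the ideal gas result of [6,7].

The law is also stable under a contact interaction. Let $A$ and $B$ be quantum systems with finitely many states, and add to $H_A+H_B$ an operator of norm at most $J$. A product trial state gives $F_R\le F_R^A+F_R^B+J$.

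Dephase the equilibrium state in the eigenbasis of $\varrho_B$, obtaining $\sum_jp_j\,\sigma_j\otimes|j\rangle\langle j|$. This preserves $\langle H_A\rangle$ and $\varrho_B$, and it does not lower $S_R$. By Jensen's inequality,

$$
S_R\le-z\ln\sum_jp_j\,p_j^{1/z}e^{-S_R(\sigma_j)/z}\le\sum_jp_j\big[S_R(\sigma_j)-\ln p_j\big].
$$

Therefore $F_R\ge F_R^A+F_G^B+T\,D(\varrho_B\|\gamma^B)-J$, where $D$ is the relative entropy. Comparing the two bounds, we find for every $A$

$$
D(\varrho_B\|\gamma^B)\le\Delta_B+2\beta J.\tag{30}
$$

### C. Optimality of the bound

We now fix $B$ and $T$, let $z\to\infty$, and find the worst case over all $A$. Shift $H_B$ so that $x=\beta H_B$ has Gibbs mean zero. All its moments are finite. In this subsection averages refer to $\gamma^B$, and all constants are independent of $A$.

Put $f=e^{\Delta_{AB}}Q_n^A$. We need bounds on its derivatives. Write $g_n=g_{z/2+1}*g_{z/2-1}$. By Eqs. (23) and (26), the Gibbs average of $g_{z/2+1}(y-\beta H_A)$ is at most $m_{z/2+1}e^{-\Delta_A(z)}$.

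The factor $g_{z/2-1}$ is a convolution of $j$ copies of $g_r$, where $r=z/2j-1$. Since $g_r$ is unimodal, $\|g_r'\|_1=2m_r$. Placing one derivative on each copy gives

$$
\sup|f^{(j)}|\le e^{\Delta_B}\,\frac{m_{z/2+1}}{m_n}\,(2m_r)^j=O(z^{-j/2}),\qquad j=2,3.\tag{31}
$$

The function $\langle f(y-x)\rangle$ has its maximum value $1$ at $y_*$. Thus

$$
\langle f(y_*-x)\rangle=1,\qquad\langle f'(y_*-x)\rangle=0,\qquad\kappa\equiv-\langle f''(y_*-x)\rangle\ge0.
$$

Differentiating Eq. (20) for $A+B$ twice at $y_*$, where $I_n=nI_z$, gives $\kappa=1-zR/n$. Since $R\ge1$, we have $\kappa\le1/n$.

Expand the three averages about $y_*$ with the help of Eq. (31). Up to errors $O(z^{-3/2})$,

$$
f''(y_*)=-\kappa,\qquad f'(y_*)=0,\qquad f(y_*)=1+\kappa C_B/2 .
$$

By Eqs. (6) and (27), $\varrho_B/\gamma^B=f(y_*-x)+f'(y_*-x)$. Hence, uniformly in $A$,

$$
\frac{\varrho_B}{\gamma^B}=1+\frac\kappa2\,(C_B+2x-x^2)+O\Big(\frac{1+|x|^3}{z^{3/2}}\Big),\qquad0\le\kappa\le\frac1{z+1}.\tag{32}
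$$

A correction of this shape is familiar for a finite ideal bath [11]. Eq. (32) shows that an arbitrary system affects it only through the number $\kappa$.

Let $A$ consist of a single state of energy zero, so that $f=e^{\Delta_B}h_n$. Then $h_n(y_*)=1-O(1/z)$, which forces $y_*=n+O(1)$. Since $h_n''(n)=-1/n$, we get $\kappa=1/n+O(z^{-3/2})$. Thus

$$
\lim_{z\to\infty}z\,\sup_Ad(\varrho_B,\gamma^B)=\tfrac14\big\langle|C_B+2x-x^2|\big\rangle .\tag{33}
$$

Consider a two-level thermometer with suitable statistical weights. Let $x=\xi$ with probability $C_B/(C_B+\xi^2)$ and $x=-C_B/\xi$ otherwise, where $\xi=\sqrt{C_B(1+C_B)}-C_B$. The right side of Eq. (33) then equals $\frac12\sqrt{C_B(1+C_B)}$.

The order $1/z$ in Eq. (1) is therefore exact, and the numerator $1+C_B$ cannot be reduced below $\sqrt{C_B(1+C_B)}$.

### D. Thermodynamical limit

The Gibbs free energy of $A+B$ is additive. Eqs. (25) and (26) then give, for any two systems,

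$$
0\le F_R^A(z_1)+F_R^B(z_2)-F_R^{AB}(z_1+z_2)\le T\,[\Delta_A(z_1)+\Delta_B(z_2)].\tag{34}
$$

For a part $B$ of any size, Eqs. (4) and (27) bound the energy. The definition of $\Delta$ then gives the entropy of the whole system in terms of the Gibbs entropy $S_G$:

$$
\beta\,|\langle H_B\rangle-U_B|\le\sqrt{C_B\,(Ke^{\Delta_B}-1)},\qquad S_R-S_G=\beta(U-U_G)-\Delta.\tag{35}
$$

Let $z_1$ and $z_2$ be extensive and let the heat capacities be $O(N)$. Then every $\Delta$ is $O(1)$ by Eq. (25), and the free energy is additive up to $O(1)$. The entropy, and the energy of each part, equal their Gibbs values at the common $T$ up to $O(\sqrt N)$. This establishes the principle of additivity for interacting and dissimilar substances.

The limit of $\Delta$ can be computed. The functions $h_n(n+u\sqrt z)$ converge uniformly to the bounded Lipschitz function $e^{-u^2/2}$. Hence, if $\beta(H-U_G)/\sqrt z$ converges in law to $Y$ in the Gibbs ensemble, Eq. (23) gives

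$$
e^{-\Delta}\longrightarrow\max_u\,\mathsf E\,e^{-(u-Y)^2/2}.\tag{36}
$$

For Gaussian fluctuations with specific heat $c$, this is $\Delta\to\frac12\ln(1+c/\tilde z)$. The ideal gas formula of [7] is the case $c=3/2$.

For a finite-range spin model, $C=O(N^2)$ at every temperature. Even at fixed $q>1$, Eqs. (24) and (25) then give $F_R-F_G=O(\ln N)$ and $\varrho\le O(N)\,\gamma$, so that $D(\varrho\|\gamma)=O(\ln N)$. By the Gibbs variational principle [18], all limit points of the translation-averaged states are Gibbs equilibrium states at the same $T$. This is a general form of the equivalence expected in [9].

In particular, the square-lattice Ising model has Onsager's free energy [19] for every $q>1$. The $q$-dependent critical temperature of [10] was found by following the stationary solution of highest energy. It cannot describe the global minimum as $N\to\infty$.

### E. Negative $z$

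Let $z=-a<-1$, that is, $0<q<1$. Now $S_R$ is concave, so the stationary state $\varrho\propto w^z$ with $\theta=T$ is the equilibrium state. We assume that it exists with $\Lambda<E_0$, which is again automatic for finitely many states.

Suppose that the Gibbs heat capacity of $A+B$ is at most $\bar C$ at all temperatures, and that

$$
s\equiv a-1-\bar C>0 .
$$

The mixing measure (14) can be written as $\pi(db)\propto b^se^{-W(b)}db$, where

$$
W=-b\Lambda-\ln Z-\bar C\ln b,\qquad W''=\frac{\bar C-C(1/b)}{b^2}\ge0 .
$$

Integration by parts gives $\mathsf EW'=s\,\mathsf Eb^{-1}$ and $\mathsf E(bW')=s+1$. The boundary terms vanish, since $e^{-W}$ is bounded near zero and decays exponentially at infinity.

As $W'$ is nondecreasing, $\mathsf E(bW')\ge\mathsf Eb\;\mathsf EW'$. With $\mathsf Eb^{-1}=T$ from Eq. (15), we obtain $\mathsf E(Tb)\le1+1/s$. Eq. (13) now gives the zeroth law in the form

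$$
d(\varrho_B,\gamma^B_T)\le\frac{L}{|z|-1-\bar C}.\tag{37}
$$

The same hypothesis controls the free energy. Put $\nu=a-1$ and $\Lambda'=U_G-\nu T$. Then $\Lambda'<E_0$, because $U_G-E_0\le\bar CT$. For any state, Hölder's inequality gives

$$
S_R\le\nu\ln(U-\Lambda')+\ln\int(H-\Lambda')^{-\nu}d\Gamma .
$$

Maximization over $U$ gives $\nu\ln(U-\Lambda')-\beta U\le\nu\ln(\nu T)-\beta U_G$. For the integral we use Euler's formula and Eq. (12), applied to the whole system with $\bar C$ in place of $C_*$:

$$
\int(H-\Lambda')^{-\nu}d\Gamma=\frac1{\Gamma(\nu)}\int_0^\infty b^{\nu-1}e^{b\Lambda'}Z(b)\,db\le Z(\beta)\,e^{\beta U_G-\bar C}\beta^\nu\,\frac{\Gamma(s)}{s^s\,\Gamma(\nu)}.
$$

Let $G(s)=\ln\Gamma(s)+s-s\ln s$, for which $G'(s)>-1/s$. Adding the two estimates yields

$$
0\le\beta(F_G-F_R)\le G(s)-G(\nu)\le\ln\frac{|z|-1}{|z|-1-\bar C}.\tag{38}
$$

The first inequality holds because $S_R\ge S_G$ for $q<1$. The middle one is an equality for the ideal gas of heat capacity $\bar C$, which is therefore the extreme case.

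Let $z=-\alpha N$ and $\bar C\le\bar cN$ with $\bar c<\alpha$. Then the zeroth law holds up to $O(1/N)$. Applying Eq. (38) to the whole and to its parts, each satisfying this condition, gives additivity up to $O(1)$.

A condition on the specific heat is necessary. Suppose that $N^{-1}\ln Z_A(b)$ has a finite limit $\psi(b)$ for all $b>0$. By convexity the convergence is locally uniform. Let $B$ have the levels $0,1,2$, with probabilities $p_0,p_1,p_2$. Assume that $d(\varrho_B,\gamma^B_T)\to0$ along some subsequence. Then

$$
\int\pi(db)\,\frac{(e^{-b}-e^{-\beta})^2}{Z_B(b)}=p_2-2e^{-\beta}p_1+e^{-2\beta}p_0\longrightarrow0 .
$$

Since $Z_B\le3$, the measure $\pi$ concentrates at $b=\beta$.

The density of $\pi$ is proportional to $\exp\{N[\alpha\ln b+\psi(b)+b\Lambda/N+o(1)]\}$. For large $N$, a small interval around $\beta$ carries at least as much weight as an equal disjoint interval around any other $b$. Taking $b$ on either side of $\beta$ shows that $\Lambda/N$ is bounded. Let $\lambda$ be a limit point of $\Lambda/N$, and let the intervals shrink. We find that $\alpha\ln b+\psi(b)+\lambda b$ is maximal at $b=\beta$. This is a supporting line condition of the kind known for generalized canonical ensembles [20].

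Wherever $\psi$ is twice differentiable, the zeroth law therefore requires

$$
c(T)=\beta^2\psi''(\beta)\le\alpha .\tag{39}
$$

For independent identical spins, Eqs. (37) and (39) place the threshold exactly at $|\tilde z|=\max_Tc(T)$. For the square-lattice Ising model the specific heat is unbounded [19]. For every negative $\tilde z$, the zeroth law then fails at temperatures close to the critical one.

## IV. Conclusion

The canonical ensembles of the Rényi, Tsallis and Wang statistics were examined for general Hamiltonians at finite size. For Rényi statistics with $q>1$, the conclusions that Refs. [6,7] drew from the ideal gas hold universally. Every thermometer reads the ensemble temperature with an error at most $(1+C_B)/2z$, and the free energy is the Gibbs one up to the sharp bound (25). Both results come from the exact representation (23), and neither needs concavity of the entropy or decay of correlations.

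The other cases are conditional. For $q<1$ and extensive $z$, Rényi statistics obeys the zeroth law when $|\tilde z|$ exceeds the maximal specific heat, and violates it at any temperature where the specific heat exceeds $|\tilde z|$. In the Tsallis and Wang statistics the thermometer reads the physical temperature (10), with the error (16). For spin systems the exceptional temperatures form a set of vanishing logarithmic measure, which need not be empty. For these two statistics we have treated only the zeroth law, and not the additivity of the free energy.
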